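\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
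\newcommand{\opL}{\mathfrak{L}}
\newcommand{\opLd}{\mathfrak{L}^{\dagger}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\title{The Peripheral Spectra of Ergodic Quantum Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekblad and Schenker proved that the peripheral eigenvalues of an irreducible ergodic quantum process on $d\times d$ matrices form, modulo the eigenvalues of the driving transformation, an abelian group $\Gamma$ of order at most $d^2$ and exponent at most $d$. We replace these bounds by a condition that is necessary and sufficient over every driving transformation: $|\Gamma|\le d\,\gcd(d,k_2k_4k_6\cdots)$, where $k_1\ge k_2\ge\cdots$ are the invariant factors of $\Gamma$. We then remove both hypotheses of their theorem. The group $\Gamma$ remains finite in infinite dimension, and we determine all peripheral spectra, with multiplicities, of arbitrary ergodic quantum processes on any separable Hilbert space. We also give a spectral characterization of strong irreducibility.
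\end{abstract}

\section{Introduction}\label{Sec:Intro}

Perron-Frobenius (\textit{PF}) theory gives a complete list of the possible sets of unimodular eigenvalues of an irreducible $d\times d$ stochastic matrix: they are the groups of $m$th roots of unity with $m\le d$. Evans and H{\o}egh-Krohn \cite{EHK} showed that the list is the same for irreducible quantum channels, and Wolf and P\'erez-Garc\'ia \cite{WPG} found the list for channels that need not be irreducible.

In disordered spin chains and random repeated interactions, the single channel is replaced by a stationary ergodic sequence of channels, called an ergodic quantum process \cite{MS}. Ekblad and Schenker \cite{ES24,ES26} have developed a PF theory for these processes. It places necessary conditions on the peripheral spectrum of an irreducible process in finite dimension. In this work we find the complete list. We do so first for irreducible processes on matrices (Theorem \ref{Thm:Finite}), then in any dimension and with prescribed steady state (Theorems \ref{Thm:Structure} and \ref{Thm:Joint}), and finally without irreducibility (Theorem \ref{Thm:General}).

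\subsection{Perron-Frobenius theory and its inverse problem}

Throughout, $\theta$ is an invertible ergodic measure preserving transformation of a standard probability space $(\Omega,\mathcal F,\mu)$. We write $\Lambda_\theta$ for its group of eigenvalues, a subgroup of the unit circle $\TT$. Let $\HH$ be a separable Hilbert space of dimension $d\in\N\cup\{\infty\}$, and let $\cT$ be its trace class, so that $\cT=\M_d$ when $d<\infty$. A \textit{quantum channel} is a completely positive trace preserving linear map on $\cT$.

\begin{definition}
An \textit{ergodic quantum process} $\Phi$ over $\theta$ in dimension $d$ is given by a family $(\phi_\omega)_{\omega\in\Omega}$ of quantum channels such that $\omega\mapsto\phi_\omega(x)$ is measurable for each $x\in\cT$. For $\alpha\in\TT$, let $V_\alpha$ be the space of measurable $x:\Omega\to\cT$, modulo null sets, with
\begin{equation}\label{Eqn:Eigen}
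\phi_{\theta(\omega)}(x_\omega)=\alpha\,x_{\theta(\omega)}\quad\text{for almost every (a.e.) }\omega .
\end{equation}
We put $\mult_\Phi(\alpha)=\dim V_\alpha\in\{0,1,\dots,\infty\}$ and call $\Lambda_\Phi=\{\alpha\in\TT: V_\alpha\ne0\}$ the \textit{peripheral spectrum} of $\Phi$. A \textit{steady state} is a random density operator in $V_1$. It is \textit{faithful} if it is almost surely injective.
\end{definition}

A random projection $p$ \textit{reduces} $\Phi$ if $\phi_{\theta(\omega)}(p_\omega\cT p_\omega)\subseteq p_{\theta(\omega)}\cT p_{\theta(\omega)}$ for a.e.\ $\omega$. The process is \textit{irreducible} if only $0$ and $\I$ reduce it. For $d<\infty$ these are the notions of \cite{ES26}, where the following is proved as Theorems 1 and 2.

\begin{thmx}[Ekblad and Schenker, 2026]\label{Thm:ES}
Let $\Phi$ be irreducible, with $d<\infty$. Then every $\alpha\in\Lambda_\Phi$ has multiplicity one, $\Lambda_\Phi$ is a group containing $\Lambda_\theta$, and $\Gamma_\Phi:=\Lambda_\Phi/\Lambda_\theta$ has order at most $d^2$ and exponent at most $d$. Every finite abelian group $G$ is isomorphic to $\Gamma_\Phi$ for some $\theta$, some $d$ and some irreducible $\Phi$.
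\end{thmx}

The examples behind the last sentence are built over torus rotations and have $d=|G|$. They attain the bound on the exponent, but they say nothing about the range $d<|\Gamma_\Phi|\le d^2$.

Call $\Lambda\subseteq\TT$ \textit{admissible} if it is a group containing $\Lambda_\theta$ as a subgroup of finite index. Write a finite abelian group as $G\cong\bigoplus_{i\ge1}\Z/k_i\Z$, where $k_{i+1}\mid k_i$ and $k_i=1$ for large $i$, and define
\begin{equation}
\delta(G)=k_1k_3k_5\cdots,\qquad \varepsilon(G)=k_2k_4k_6\cdots .
\end{equation}
Thus $\varepsilon(G)\mid\delta(G)$ and $\delta(G)\varepsilon(G)=|G|$. Our first result is the optimal form of Theorem \ref{Thm:ES}.

\begin{restatable}{thm}{Finite}\label{Thm:Finite}
Fix $\theta$ and $d<\infty$. A set $\Lambda\subseteq\TT$ is the peripheral spectrum of an irreducible process over $\theta$ in dimension $d$ if and only if $\Lambda$ is admissible and $G=\Lambda/\Lambda_\theta$ satisfies
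\[
|G|\le d\,\gcd\bigl(d,\varepsilon(G)\bigr).
\]
It is the peripheral spectrum of such a process with unital channels if and only if $\Lambda$ is admissible and $\delta(G)$ divides $d$.
\end{restatable}

The inequality implies both bounds of Theorem \ref{Thm:ES}, and it improves the bound $k_1\le d$ to $k_1k_3k_5\cdots\le d$. The value $d^2$ is attained in every dimension over any irrational rotation of the circle (Example \ref{Ex:Sharp}). There is a gap below it: for prime $d$, the only group of order greater than $d$ that occurs is $(\Z/d\Z)^2$. The answer is not even monotone in $d$. For instance, $(\Z/3\Z)^2$ occurs exactly when $d=3$, $d=6$ or $d\ge9$.

These restrictions come from the way the group acts on the steady state, and this does not require finite dimension. Say that a density operator has \textit{type} $(m,n)$ if it is unitarily equivalent to
\begin{equation}\label{Eqn:Type}
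\frac1{mn}\bigoplus_{j=1}^m \I_n\otimes\sigma_j
\end{equation}
for some density operators $\sigma_1,\dots,\sigma_m$ of any dimensions. In other words, its eigenvalues consist of $n$ copies of a list that can be split into $m$ parts with equal sums. An operator may have several types. We write $\|\cdot\|_\infty$ for the operator norm and $\phi^\dagger$ for the dual of a channel $\phi$.

\begin{restatable}{thm}{Structure}\label{Thm:Structure}
Let $\Phi$ be irreducible, with $d\le\infty$ and $\Lambda_\Phi\neq\emptyset$. Then $\Phi$ has a unique steady state $\varrho$, which is faithful. Every $\alpha\in\Lambda_\Phi$ has multiplicity one, $\Lambda_\Phi$ is admissible, and
\[
|\Gamma_\Phi|\le\|\varrho_\omega\|_\infty^{-2}\quad\text{for a.e. }\omega.
\]
Moreover, there are $m,n\in\N$ with $|\Gamma_\Phi|=mn^2$ and $n\mid\varepsilon(\Gamma_\Phi)$, and a random unital $*$-subalgebra $\cA_\omega\cong\M_n^{\oplus m}$ of $\cB(\HH)$, such that for a.e.\ $\omega$
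\begin{enumerate}[label=(\alph*)]
\item $\varrho_\omega$ commutes with $\cA_\omega$ and has type $(m,n)$;
\item $\phi^\dagger_{\theta(\omega)}$ restricts to a $*$-isomorphism of $\cA_{\theta(\omega)}$ onto $\cA_\omega$.
\end{enumerate}
\end{restatable}

The condition $\Lambda_\Phi\ne\emptyset$ is equivalent to the existence of a steady state, and is automatic for $d<\infty$. In that case $mn\le d$, so $n\ge|\Gamma_\Phi|/d$. A process with $|\Gamma_\Phi|>d$ therefore transports a noncommutative algebra without loss for all time. Theorem \ref{Thm:Structure} has an exact converse, in which the steady state and the spectrum are prescribed together.

\begin{restatable}{thm}{Joint}\label{Thm:Joint}
Fix $\theta$, $d\le\infty$, a faithful random density operator $\varrho$, and a set $\Lambda\subseteq\TT$. There is an irreducible process over $\theta$ with steady state $\varrho$ and peripheral spectrum $\Lambda$ if and only if $\Lambda$ is admissible and there are $m,n\in\N$ such that $|\Lambda/\Lambda_\theta|=mn^2$, $n\mid\varepsilon(\Lambda/\Lambda_\theta)$, and $\varrho_\omega$ has type $(m,n)$ for a.e.\ $\omega$.
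\end{restatable}

Next we drop irreducibility. The peripheral spectrum is then no longer a group, and multiplicities appear. Below, countable sets may be finite.

\begin{restatable}{thm}{General}\label{Thm:General}
Fix $\theta$ and $d\le\infty$. A function $\nu:\TT\to\{0,1,\dots,\infty\}$ equals $\mult_\Phi$ for some ergodic quantum process $\Phi$ over $\theta$ in dimension $d$ if and only if
\[
\nu(\alpha)=\sum_{c\in C}\#\bigl\{(i,j)\in I_c\times I_c:\ \alpha\in\gamma_i\overline{\gamma_j}\,\Lambda_c\bigr\}\qquad(\alpha\in\TT),
\]
where $C$ is a countable set, nonempty if $d<\infty$, the $I_c$ are disjoint nonempty countable sets, the $\gamma_i$ lie in $\TT$, and the $\Lambda_c$ are admissible groups with
\[
\sum_{c\in C}|I_c|\;\delta(\Lambda_c/\Lambda_\theta)\le d .
\]
\end{restatable}

In particular, for every process on $\M_d$, the number of cosets of $\Lambda_\theta$ in $\Lambda_\Phi$, counted with multiplicity, is $\sum_c|I_c|^2|\Lambda_c/\Lambda_\theta|\le d^2$. When $\Omega$ is a point and $d<\infty$, each $\Lambda_c$ is cyclic, so $\delta(\Lambda_c)=|\Lambda_c|$ and we recover the list of \cite{WPG}.

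Our last result concerns a question raised at the end of \cite{ES26}. Write $\phi^{(t)}_\omega=\phi_{\theta^t(\omega)}\circ\cdots\circ\phi_{\theta(\omega)}$. Say that $\Phi$ \textit{loses memory} if it has a steady state $\varrho$ such that
\begin{equation}\label{Eqn:Memory}
\lim_{t\to\infty}\ \sup_{\rho}\ \bigl\|\phi^{(t)}_\omega(\rho)-\varrho_{\theta^t(\omega)}\bigr\|_1=0\quad\text{for a.e. }\omega,
\end{equation}
where $\rho$ ranges over density operators. An irreducible process that loses memory is \textit{strongly irreducible}; this is the notion of \cite[\S4]{ES26}, with the inputs normalized to be states. A single irreducible channel on $\M_d$ has this property exactly when $1$ is its only peripheral eigenvalue. Ekblad and Schenker observe that, with disorder, $|\Gamma_\Phi|=1$ does not suffice. The correct criterion uses the process $\Phi\otimes\Phi$ over $\theta$ with channels $\phi_\omega\otimes\phi_\omega$.

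\begin{restatable}{thm}{TensorSquare}\label{Thm:Square}
Let $d<\infty$. A process $\Phi$ loses memory if and only if $\mult_{\Phi\otimes\Phi}(1)=1$, and the convergence is then exponentially fast. In particular, an irreducible process $\Phi$ is strongly irreducible if and only if $\Phi\otimes\Phi$ is irreducible.
\end{restatable}

\subsection{Relation to other works}

The closest work is \cite{ES26}, and we use two ideas from it. One is that eigenmatrices from different cosets of $\Lambda_\theta$ are orthogonal at almost every $\omega$. The other is to build examples from measurable roots of eigenfunctions of $\theta$.

The multiplicative properties of peripheral eigenoperators on von Neumann algebras go back to St{\o}rmer \cite{St}, Albeverio and H{\o}egh-Krohn \cite{AHK78}, and Groh \cite{Groh81,Groh84}. Lemmas \ref{Lem:Abs} and \ref{Lem:Eigen} are versions of their results, with proofs included for convenience. Commutation bicharacters are the classical invariant of ergodic actions of compact abelian groups \cite{AHK80,OPT}, and the algebra in Section \ref{Sec:Twisted} is essentially Frucht's theory of projective representations \cite{Frucht}. For a single channel in infinite dimension with a faithful invariant state, periods and fixed points are analyzed by Carbone and Jen\v{c}ov\'a \cite{CJ}.

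Loss of memory was proved under eventual strict positivity by Movassagh and Schenker \cite{MS}, and was described through multiplicative domains for unital channels by Ekblad \cite{Ek}. Pathirana \cite{Pa} showed that it is equivalent to negativity of a Lyapunov exponent, and hence is always exponential. What Theorem \ref{Thm:Square} adds is the spectral criterion. It is modeled on the description of relatively weakly mixing extensions by their relative squares \cite{Fu,Zi}.

\subsection{Organization}

Section \ref{Sec:Prelim} sets up the operator theory in arbitrary dimension and collects the facts we need about finite groups. Section \ref{Sec:Main} proves Theorems \ref{Thm:Structure}, \ref{Thm:Joint}, \ref{Thm:Finite} and \ref{Thm:General}, in that order. Section \ref{Sec:Final} proves Theorem \ref{Thm:Square} and comments on the positivity assumption.

\section{Preliminaries}\label{Sec:Prelim}

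We refer to \cite{Tak} for von Neumann algebras. We write $\EE$ for integration against $\mu$. We use two standard consequences of ergodicity. First, a real measurable $f$ with $f\circ\theta\le f$ is almost surely constant. Second, each $\beta\in\Lambda_\theta$ has a unimodular eigenfunction $f$, meaning $f\circ\theta=\beta f$ and $|f|=1$, and every other measurable solution of this equation is a multiple of $f$.

\subsection{The operators associated with a process}

Let $L^1=L^1(\Omega;\cT)$, a separable Banach space. Its dual under the bilinear pairing $\pair{x}{a}=\EE[\Tr(xa)]$ is the type I von Neumann algebra $\MM=L^\infty(\Omega)\,\overline\otimes\,\cB(\HH)$ of essentially bounded, weakly measurable random operators. As in \cite{ES24,ES26}, put
\[
\opL(x)_\omega=\phi_\omega\bigl(x_{\theta^{-1}(\omega)}\bigr),\qquad
\opLd(a)_\omega=\phi^\dagger_{\theta(\omega)}\bigl(a_{\theta(\omega)}\bigr).
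\]
Then $\opL$ is a positive contraction of $L^1$. Its dual is $\opLd$, which is normal, unital and completely positive. In particular, $\opLd$ satisfies the Schwarz inequality $\opLd(a^*a)\ge\opLd(a)^*\opLd(a)$.

If $x\in V_\alpha$, then $\|x_{\theta(\omega)}\|_1\le\|x_\omega\|_1$, so $\|x_\omega\|_1$ is almost surely constant. Hence $V_\alpha$ is the kernel of $\opL-\alpha$ in $L^1$, and every nonzero positive element of $V_1$ is a multiple of a steady state.

For a random projection $p$, testing the definition on positive elements of $p_\omega\cT p_\omega$ gives
\begin{equation}\label{Eqn:Reduce}
p\text{ reduces }\Phi\iff p\,\opLd(\I-p)\,p=0\iff\opLd(p)\ge p .
\end{equation}

\begin{lemma}\label{Lem:Cesaro}
Let $d<\infty$ and $x\in\M_d$. A subsequence of the averages $N^{-1}\sum_{t=1}^N\opL^t(x)$ converges weakly in $L^2(\Omega;\M_d)$ to some $y\in V_1$ with $\Tr y=\Tr x$ almost surely. In particular, a steady state exists.
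\end{lemma}
\begin{proof}
The averages are uniformly bounded, $\opL$ is bounded on $L^2(\Omega;\M_d)$, and $\opL$ moves the $N$th average by $O(1/N)$. So a weak limit point exists and is fixed. Positivity and the value of the trace pass to weak limits. For the last claim take $x=\I/d$.
\end{proof}

\subsection{Peripheral eigenspaces}

\begin{lemma}\label{Lem:Abs}
If $x\in V_\alpha$, then $|x|$ and $|x^*|$ lie in $V_1$.
\end{lemma}
\begin{proof}
Since $x^*\in V_{\bar\alpha}$, it is enough to treat $|x|$. Normalize $\EE\|x\|_1=1$, let $x=v|x|$ be the polar decomposition, and put $w=\alpha\opLd(v)$. Then $\|w\|_\infty\le1$ and $\pair{x}{w^*}=\bar\alpha\pair{\opL x}{v^*}=1$. So $w|x|^{1/2}$ and $v|x|^{1/2}$ lie in the unit ball of the Hilbert space of square integrable random Hilbert-Schmidt operators, and their inner product is $1$. They are therefore equal, which gives $w|x|=x$ and $\pair{|x|}{w^*w}=1$.

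The sesquilinear form $D(a,b)=\pair{|x|}{\opLd(a^*b)-\opLd(a)^*\opLd(b)}$ is positive semidefinite, and $D(v,v)=\pair{\opL|x|}{v^*v}-1\le0$. Hence $v^*v\,\opL|x|=\opL|x|$, and $D(a^*,v)=0$ for all $a\in\MM$. The latter says that
\[
\pair{v\,\opL|x|}{a}=\bar\alpha\pair{|x|}{\opLd(a)w}=\bar\alpha\pair{x}{\opLd(a)}=\pair{x}{a}.
\]
Thus $v\,\opL|x|=x$, and $\opL|x|=v^*x=|x|$.
\end{proof}

Now fix a steady state $\varrho$ and let $P\in\MM$ be its support projection. Since $\pair{\varrho}{\opLd(\I-P)}=0$, the projection $P$ reduces $\Phi$ by \eqref{Eqn:Reduce}. So $\opL$ preserves $PL^1P$, and the dual of its restriction is
\[
T:P\MM P\to P\MM P,\qquad T(a)=P\,\opLd(a)\,P .
\]
This map is normal and completely positive, it fixes the unit $P$, and it preserves the faithful normal state $\varphi=\pair{\varrho}{\cdot}$ of $P\MM P$. For $\alpha\in\TT$ let $E_\alpha=\ker(T-\alpha)$. The objects $P$, $T$, $\varphi$ and $E_\alpha$ all depend on $\varrho$.

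\begin{lemma}\label{Lem:Eigen}
Let $\alpha,\beta\in\TT$ and $a\in E_\alpha$.
\begin{enumerate}[label=(\alph*)]
\item $T(ay)=\alpha aT(y)$ and $T(ya)=\alpha T(y)a$ for $y\in P\MM P$. Moreover $E_\alpha^*=E_{\bar\alpha}$, $E_\alpha E_\beta\subseteq E_{\alpha\beta}$, and $E_1$ is a von Neumann algebra with unit $P$.
\item $\opL(ax)=\bar\alpha\,a\opL(x)$ and $\opL(xa)=\bar\alpha\,\opL(x)a$ for $x\in PL^1P$.
\item $\dim(V_\alpha\cap PL^1P)=\dim E_\alpha$, as elements of $\{0,1,\dots,\infty\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The operators $T(a^*a)-a^*a$ and $T(aa^*)-aa^*$ are positive by the Schwarz inequality. They are annihilated by $\varphi$, so they vanish. Thus equality holds in the Schwarz inequality for $a$ and $a^*$. By Choi's theorem \cite{Choi}, this implies $T(ay)=T(a)T(y)$ and $T(ya)=T(y)T(a)$ for all $y$. The other claims follow, since $T$ is normal and preserves adjoints.

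(b) For $y\in P\MM P$, part (a) gives
\[
\pair{\opL(ax)}{y}=\pair{x}{T(y)a}=\bar\alpha\pair{x}{T(ya)}=\bar\alpha\pair{a\opL(x)}{y}.
\]
The second identity is proved in the same way.

(c) By (b), $a\mapsto a^*\varrho$ is a conjugate linear map from $E_\alpha$ to $V_\alpha\cap PL^1P$. It is injective because $\varrho$ has support $P$. Conversely, let $0\ne x\in V_\alpha\cap PL^1P$ and choose $y\in P\MM P$ with $\pair{x}{y}\ne0$. Any weak$^*$ limit point $a$ of $N^{-1}\sum_{t=1}^N\bar\alpha^tT^t(y)$ lies in $E_\alpha$ and satisfies $\pair{x}{a}=\pair{x}{y}$. So $V_\alpha\cap PL^1P$ embeds in the dual of $E_\alpha$.
\end{proof}

We call the steady state $\varrho$ \textit{minimal} if $E_1=\C P$.

\begin{lemma}\label{Lem:Irred}
Let $\varrho$ be a steady state. Then $\Phi$ is irreducible if and only if $\varrho$ is faithful and minimal. In that case $V_1=\C\varrho$.
\end{lemma}
\begin{proof}
Since $P$ reduces $\Phi$, both conditions imply $P=\I$. Assume this. As $\varphi$ is faithful and invariant, $T(p)\ge p$ is equivalent to $T(p)=p$. By \eqref{Eqn:Reduce}, the reducing projections are then exactly the projections of $E_1$, and these generate $E_1$. The last claim is Lemma \ref{Lem:Eigen}(c).
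\end{proof}

\subsection{Twisted group algebras}\label{Sec:Twisted}

Let $G$ be a finite abelian group with identity $e$ and character group $\widehat G$. A \textit{$G$-basis} of a unital $C^*$-algebra $\cA$ is a linear basis $(w_g)_{g\in G}$ of unitaries with $w_e=1$ and $w_gw_h\in\TT w_{gh}$. Given one, define $b:G\times G\to\TT$ by
\[
w_gw_h=b(g,h)\,w_hw_g .
\]
Then $b$ is a character in each variable, and it is alternating: $b(g,g)=1$. Let $R=\{g:b(g,\cdot)=1\}$. The formula $\tau(\sum_gc_gw_g)=c_e$ defines a faithful tracial state. Each $\chi\in\widehat G$ defines a $\tau$-preserving $*$-automorphism $S_\chi$ of $\cA$ by $S_\chi(w_g)=\chi(g)w_g$.

\begin{lemma}\label{Lem:Twisted}
If $\cA$ has a $G$-basis, then $\cA\cong\M_n^{\oplus m}$, where $m=|R|$, $|G|=mn^2$ and $n\mid\varepsilon(G)$. Under this isomorphism, $\tau(a_1\oplus\dots\oplus a_m)=(mn)^{-1}\sum_j\Tr a_j$. Conversely, every divisor $n$ of $\varepsilon(G)$ arises from some algebra with a $G$-basis.
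\end{lemma}
\begin{proof}
The center of $\cA$ is spanned by the $w_g$ with $g\in R$, so $\cA$ has $m=|R|$ simple summands. Only scalars are fixed by all the $S_\chi$, so these automorphisms permute the summands transitively. Hence all summands have the same size $n$ and the same $\tau$-mass. This gives $|G|=mn^2$ and the formula for $\tau$.

On $H=G/R$ the bicharacter $b$ is nondegenerate. Let $g\in H$ have order equal to the exponent $k$ of $H$. The character $b(g,\cdot)$ also has order $k$, so $b(g,h)$ is a primitive $k$th root of unity for some $h$. Then $g$ and $h$ generate a copy of $(\Z/k\Z)^2$ on which $b$ is nondegenerate, and $H$ is the direct sum of this subgroup and its $b$-orthogonal complement. By induction, the invariant factors of $H$ have the form $l_1,l_1,l_2,l_2,\dots$, and $n=\prod_jl_j$ because $|H|=n^2$. The $i$th invariant factor of a quotient of $G$ divides $k_i$. Hence $l_j\mid k_{2j}$ for all $j$, and $n\mid\varepsilon(G)$.

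Conversely, write a divisor of $\varepsilon(G)$ as $n=\prod_jl_j$ with $l_j\mid k_{2j}$. Identify $G$ with the additive group $\bigoplus_i\Z/k_i\Z$. Since $l_j$ divides both $k_{2j-1}$ and $k_{2j}$, the formula
\[
c(x,y)=\prod_j\exp\bigl(2\pi i\,x_{2j-1}y_{2j}/l_j\bigr)
\]
defines a bicharacter. Define unitaries on $\ell^2(G)$, with standard basis $(\xi_y)$, by $w_x\xi_y=c(x,y)\xi_{x+y}$. They are linearly independent and satisfy $w_xw_y=c(x,y)w_{x+y}$, so they form a $G$-basis of their span. Here $b(x,y)=c(x,y)\overline{c(y,x)}$. Thus $R$ consists of the $x$ with $x_{2j-1}\equiv x_{2j}\equiv0\pmod{l_j}$ for all $j$, and $R$ has index $n^2$.
\end{proof}

Every unital representation $\pi$ of $\M_n^{\oplus m}$ is equivalent to $\bigoplus_ja_j\mapsto\bigoplus_ja_j\otimes\I$ on some space $\bigoplus_j\C^n\otimes\mathscr K_j$, and its commutant is $\bigoplus_j\I_n\otimes\cB(\mathscr K_j)$. Comparing with \eqref{Eqn:Type}, we see that a density operator $\rho$ has type $(m,n)$ if and only if there is a unital representation $\pi$ on the same space with
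\begin{equation}\label{Eqn:TypeRep}
\rho\,\pi(a)=\pi(a)\rho\quad\text{and}\quad\Tr(\rho\,\pi(a))=\tau(a)\qquad\text{for all }a\in\M_n^{\oplus m}.
\end{equation}

\section{Classification of peripheral spectra}\label{Sec:Main}

\subsection{The algebra spanned by the eigenoperators}

We state the key proposition for minimal steady states that need not be faithful, since this form is needed for reducible processes.

\begin{prop}\label{Prop:Key}
Let $\varrho$ be a minimal steady state and let $\Lambda=\{\alpha\in\TT:E_\alpha\neq0\}$. Then $\Lambda$ is admissible and $\dim E_\alpha=1$ for $\alpha\in\Lambda$. With $G=\Lambda/\Lambda_\theta$, there are $m,n\in\N$ such that $|G|=mn^2$, $n\mid\varepsilon(G)$, and the restriction of $\varrho_\omega$ to $P_\omega\HH$ has type $(m,n)$ for a.e.\ $\omega$. In particular, $\rank P_\omega\ge\delta(G)$ almost surely.
\end{prop}
\begin{proof}
\textit{Step 1: unitary eigenoperators.} If $0\neq a\in E_\alpha$, then $a^*a$ and $aa^*$ lie in $E_1=\C P$. So $a$ is a multiple of a unitary $u_\alpha$ of $P\MM P$. Since $u_\alpha^*E_\alpha\subseteq\C P$, we have $E_\alpha=\C u_\alpha$. By Lemma \ref{Lem:Eigen}(a), $\Lambda$ is a group. We have $T(fP)=(f\circ\theta)P$ for $f\in L^\infty(\Omega)$. Hence $\Lambda_\theta\subseteq\Lambda$, and for $\beta\in\Lambda_\theta$ the unitary $u_\beta$ is a unimodular function times $P$.

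\textit{Step 2: their relation to $\varrho$.} By Lemma \ref{Lem:Eigen}(b), both $u_\alpha\varrho$ and $\varrho u_\alpha$ are nonzero elements of $V_{\bar\alpha}\cap PL^1P$. By Lemma \ref{Lem:Eigen}(c), this space is one-dimensional. So $u_\alpha\varrho u_\alpha^*$ is a constant multiple of $\varrho$, and taking traces gives
\begin{equation}\label{Eqn:Commute}
u_\alpha\varrho=\varrho u_\alpha .
\end{equation}
Taking traces in \eqref{Eqn:Eigen} shows that $f=\Tr(u_\alpha\varrho)$ satisfies $f\circ\theta=\alpha f$. Therefore
\begin{equation}\label{Eqn:Orth}
\Tr(u_\alpha\varrho)=0\quad\text{almost surely, for }\alpha\in\Lambda\setminus\Lambda_\theta .
\end{equation}

\textit{Step 3: $G$ is finite.} Fix $\eta>0$ such that $\|\varrho_\omega\|_\infty\ge\eta$ with positive probability. Suppose that $\alpha_1,\dots,\alpha_s\in\Lambda$ lie in distinct cosets of $\Lambda_\theta$. By \eqref{Eqn:Commute} and \eqref{Eqn:Orth}, we can choose $\omega$ so that $\lambda:=\|\varrho_\omega\|_\infty\ge\eta$, each $u_{\alpha_i;\omega}$ commutes with $\varrho_\omega$, and the operators $y_i=u_{\alpha_i;\omega}\varrho_\omega^{1/2}$ are orthonormal for the Hilbert-Schmidt inner product.

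Let $q$ be the spectral projection of $\varrho_\omega$ at $\lambda$. Its rank $r$ satisfies $r\lambda\le1$. The map $y\mapsto qyq$ is an orthogonal projection of rank $r^2$ on the Hilbert-Schmidt operators. Since $u_{\alpha_i;\omega}$ commutes with $q$, we have $qy_iq=\lambda^{1/2}u_{\alpha_i;\omega}\,q$. Bessel's inequality now gives
\[
s\,r\lambda=\sum_{i=1}^s\|qy_iq\|_{\mathrm{HS}}^2\le r^2 .
\]
Hence $s\le r/\lambda\le\lambda^{-2}\le\eta^{-2}$, and $G$ is finite.

\textit{Step 4: the fiber algebra.} Choose a representative $\alpha_g\in\Lambda$ of each $g\in G$ and put $w_g=u_{\alpha_g}$, taking $\alpha_e=1$ and $w_e=P$. The unitary $w_gw_hw_{gh}^*$ lies in $E_\beta$ for some $\beta\in\Lambda_\theta$. By Step 1, $w_{g;\omega}w_{h;\omega}\in\TT w_{gh;\omega}$ almost surely. By \eqref{Eqn:Orth}, the $w_{g;\omega}$ are almost surely linearly independent. So for a.e.\ $\omega$ they form a $G$-basis of the $C^*$-algebra
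\begin{equation}\label{Eqn:Fiber}
\cA_\omega=\operatorname{span}\{w_{g;\omega}:g\in G\}\subseteq\cB(P_\omega\HH).
\end{equation}
Both $w_gw_h$ and $w_hw_g$ lie in the one-dimensional space $E_{\alpha_g\alpha_h}$, so the bicharacter $b$ does not depend on $\omega$. Lemma \ref{Lem:Twisted} gives $\cA_\omega\cong\M_n^{\oplus m}$ with nonrandom $m$ and $n$, where $|G|=mn^2$ and $n\mid\varepsilon(G)$.

By \eqref{Eqn:Commute} and \eqref{Eqn:Orth}, $\varrho_\omega$ commutes with $\cA_\omega$ and induces the state $\tau$ on it. This is \eqref{Eqn:TypeRep}, so $\varrho_\omega$ has type $(m,n)$ on $P_\omega\HH$. Finally, $\rank P_\omega\ge mn=|G|/n\ge\delta(G)$.
\end{proof}

\Structure*
\begin{proof}
By Lemma \ref{Lem:Abs} there is a steady state $\varrho$. By Lemma \ref{Lem:Irred} it is unique, faithful and minimal. Lemma \ref{Lem:Eigen}(c) gives $\mult_\Phi(\alpha)=\dim E_\alpha$, so Proposition \ref{Prop:Key} applies with $\Lambda=\Lambda_\Phi$. Taking $\cA_\omega$ from \eqref{Eqn:Fiber}, we obtain everything except the displayed bound and (b).

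By \eqref{Eqn:Type}, $\|\varrho_\omega\|_\infty\le(mn)^{-1}$, so $|\Gamma_\Phi|=mn^2\le\|\varrho_\omega\|_\infty^{-2}$. For (b), the map $\phi^\dagger_{\theta(\omega)}$ preserves adjoints and sends $w_{g;\theta(\omega)}$ to $\alpha_gw_{g;\omega}$. It is multiplicative on these basis elements because $w_gw_h\in E_{\alpha_g\alpha_h}$.
\end{proof}

\subsection{Processes with prescribed spectrum}

To reverse the argument, we let a cocycle with values in $\widehat G$ act on a twisted group algebra.

\begin{lemma}\label{Lem:Cocycle}
Let $\Lambda$ be admissible and $G=\Lambda/\Lambda_\theta$. There is a measurable $\varsigma:\Omega\to\widehat G$ with the following property. For $g\in G$ and $\lambda\in\TT$, the equation
\begin{equation}\label{Eqn:Scalar}
\varsigma_\omega(g)\,h(\theta(\omega))=\lambda\,h(\omega)
\end{equation}
has a nonzero measurable solution $h$ if and only if $\lambda$ belongs to the coset $g$. In that case the solutions are the multiples of one unimodular function.
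\end{lemma}
\begin{proof}
Write $G$ as a direct product of cyclic groups with generators $g_i=\alpha_i\Lambda_\theta$ of orders $k_i$. Let $F_i$ be a unimodular eigenfunction of $\theta$ for the eigenvalue $\alpha_i^{k_i}\in\Lambda_\theta$, and let $f_i$ be a measurable $k_i$th root of $F_i$. Then $\alpha_if_i(\omega)/f_i(\theta(\omega))$ is almost surely a $k_i$th root of unity. Let $\varsigma_\omega$ be the character that takes this value at $g_i$, for each $i$.

For $g=\prod_ig_i^{x_i}$ with $0\le x_i<k_i$, put $\alpha=\prod_i\alpha_i^{x_i}$ and $f=\prod_if_i^{x_i}$. Then $g=\alpha\Lambda_\theta$ and $\varsigma_\omega(g)=\alpha f(\omega)/f(\theta(\omega))$. So \eqref{Eqn:Scalar} is equivalent to $(h/f)\circ\theta=\lambda\bar\alpha\,(h/f)$, and the claim follows.
\end{proof}

\Joint*
\begin{proof}
Necessity is contained in Theorem \ref{Thm:Structure}. For sufficiency, let $G=\Lambda/\Lambda_\theta$. By Lemma \ref{Lem:Twisted}, the algebra $\cA=\M_n^{\oplus m}$ has a $G$-basis $(w_g)$.

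For a.e.\ $\omega$ there is a unital representation $\pi_\omega$ of $\cA$ on $\HH$ satisfying \eqref{Eqn:TypeRep} with $\rho=\varrho_\omega$. We may choose it measurably. Indeed, a representation is determined by the tuple $(\pi(w_g))_{g\in G}$ in the Polish space $\mathcal U(\HH)^G$, where the unitary group carries the strong topology. For a Borel version of $\varrho$, the multiplication relations and \eqref{Eqn:TypeRep} define a Borel subset of $\Omega\times\mathcal U(\HH)^G$. Almost all of its sections are nonempty, so it has a $\mu$-measurable selection by the Jankov-von Neumann theorem \cite[Theorem 18.1]{Kechris}.

Define $\cE_\omega:\cB(\HH)\to\cA$ by
\[
\cE_\omega(y)=\sum_{g\in G}\Tr\bigl(\varrho_\omega\pi_\omega(w_g)^*y\bigr)\,w_g .
\]
Equivalently, $\tau(a\,\cE_\omega(y))=\Tr(\varrho_\omega\pi_\omega(a)y)$ for all $a\in\cA$. In the decomposition $\HH=\bigoplus_j\C^n\otimes\mathscr K_j$ given by $\pi_\omega$, the operator $\varrho_\omega$ has the form \eqref{Eqn:Type}, and so
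\[
\cE_\omega(y)=\bigoplus_j\Tr_{\mathscr K_j}\bigl((\I_n\otimes\sigma_j)\,y_{jj}\bigr),
\]
where the $y_{jj}$ are the diagonal blocks of $y$. Hence $\cE_\omega$ is normal, unital and completely positive, and $\cE_\omega\circ\pi_\omega$ is the identity of $\cA$.

With $\varsigma$ from Lemma \ref{Lem:Cocycle}, define a quantum channel by
\[
\phi^\dagger_{\theta(\omega)}=\pi_\omega\circ S_{\varsigma_\omega}\circ\cE_{\theta(\omega)} .
\]
Explicitly,
\[
\phi_{\theta(\omega)}(x)=\sum_{g\in G}\varsigma_\omega(g)\,\Tr\bigl(x\,\pi_\omega(w_g)\bigr)\,\varrho_{\theta(\omega)}\,\pi_{\theta(\omega)}(w_g)^* .
\]
This is measurable in $\omega$. For $x=\varrho_\omega$ only the term $g=e$ survives, so $\varrho$ is a steady state.

It remains to compute $E_\lambda$ for $\lambda\in\TT$. If $\opLd(a)=\lambda a$, then $a_\omega$ lies in the range of $\pi_\omega$, so $a_\omega=\sum_gh_g(\omega)\pi_\omega(w_g)$ with measurable $h_g$. For $a$ of this form,
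\[
\opLd(a)_\omega=\sum_{g\in G}\varsigma_\omega(g)\,h_g(\theta(\omega))\,\pi_\omega(w_g).
\]
Thus $a\in E_\lambda$ if and only if each $h_g$ solves \eqref{Eqn:Scalar}. By Lemma \ref{Lem:Cocycle}, $\dim E_\lambda$ is $1$ for $\lambda\in\Lambda$ and $0$ otherwise. The process is irreducible by Lemma \ref{Lem:Irred}, and $\Lambda_\Phi=\Lambda$ by Lemma \ref{Lem:Eigen}(c).
\end{proof}

\Finite*
\begin{proof}
By Lemmas \ref{Lem:Cesaro} and \ref{Lem:Irred}, an irreducible process on $\M_d$ has a faithful steady state. A faithful density matrix of type $(m,n)$ on $\C^d$ exists if and only if $n\mid d$ and $mn\le d$. If $|G|=mn^2$, the second condition reads $|G|\le dn$. Note also that $|G|/n^2$ is an integer whenever $n\mid\varepsilon(G)$.

By Theorem \ref{Thm:Joint}, $\Lambda$ therefore occurs if and only if it is admissible and $|G|\le dn$ for some common divisor $n$ of $d$ and $\varepsilon(G)$. Taking the greatest common divisor proves the first claim.

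The channels are almost surely unital exactly when $\I/d$ is a steady state. This matrix has type $(m,n)$ exactly when $mn=|G|/n$ divides $d$. For $n\mid\varepsilon(G)$, the number $|G|/n$ is a multiple of $\delta(G)$, and it equals $\delta(G)$ for $n=\varepsilon(G)$. This proves the second claim.
\end{proof}

\begin{cor}\label{Cor:Groups}
Let $2\le d<\infty$.
\begin{enumerate}[label=(\alph*)]
\item A finite abelian group $G$ is isomorphic to $\Gamma_\Phi$ for an irreducible process on $\M_d$ over some $\theta$ if and only if $|G|\le d\gcd(d,\varepsilon(G))$. Such a group occurs over a given ergodic rotation of $\TT^s$ if and only if it can be generated by $s+1$ elements.
\item Let $p$ be the least prime factor of $d$, and let $\Phi$ be irreducible. Then either $|\Gamma_\Phi|\le d^2/p$, or else $\Gamma_\Phi\cong A\times A$ with $|A|=d$ and $\phi_\omega$ is almost surely a unitary conjugation.
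\end{enumerate}
\end{cor}
\begin{proof}
(a) Admissible groups correspond to finite subgroups of $\TT/\Lambda_\theta$. For an ergodic rotation of $\TT^s$, this quotient is $\mathbb R/(\Z+\Z t_1+\dots+\Z t_s)$, with $1,t_1,\dots,t_s$ rationally independent. Its torsion subgroup is $(\mathbb Q/\Z)^{s+1}$. Now apply Theorem \ref{Thm:Finite}.

(b) If $|\Gamma_\Phi|>d^2/p$, Theorem \ref{Thm:Finite} forces $d\mid\varepsilon(\Gamma_\Phi)$. Since $\varepsilon\le\delta$ and $\delta\varepsilon\le d^2$, we get $\delta=\varepsilon=d$. Hence $k_{2j-1}=k_{2j}$ for all $j$. Also $\dim\cA_\omega=d^2$, so $\phi_\omega^\dagger$ is an automorphism of $\M_d$ by Theorem \ref{Thm:Structure}(b).
\end{proof}

The extreme case can be realized with channels that depend analytically on $\omega$.

\begin{example}\label{Ex:Sharp}
Let $\Omega=\TT$ and $\theta(z)=\gamma z$, where $\gamma$ is not a root of unity. Choose $\eta$ with $\eta^d=\gamma$ and put $\zeta=e^{2\pi i/d}$. On $\C^d$, with basis $\xi_0,\dots,\xi_{d-1}$, let
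\[
U_z\xi_j=\xi_{j+1}\quad(j<d-1),\qquad U_z\xi_{d-1}=z\xi_0,\qquad Z=\diag(\zeta^j),\qquad D=\diag(\eta^j).
\]
Then $DU_{\gamma z}D^*=\eta U_z$ and $U_z^*ZU_z=\zeta Z$. Let $\phi_{\theta(z)}(x)=D^*U_z\,x\,U_z^*D$. The state $\I/d$ is steady, and
\[
\opLd(U^jZ^k)=\eta^j\zeta^k\,U^jZ^k\qquad(0\le j,k<d).
\]
For every $z$ the matrices $U_z^jZ^k$ form a basis of $\M_d$. The $d^2$ numbers $\eta^j\zeta^k$ are distinct modulo $\Lambda_\theta=\gamma^{\Z}$. Expanding in this basis shows that $E_1=\C\I$ and that $\Lambda_\Phi$ is generated by $\eta$ and $\zeta$. So $\Phi$ is irreducible and $\Gamma_\Phi\cong(\Z/d\Z)^2$.
\end{example}

\subsection{Reducible processes}

We shall split the support of a steady state into supports of minimal ones. In infinite dimension this relies on two known results.
\begin{itemize}
\item If a normal unital Schwarz map on a von Neumann algebra preserves a faithful normal state, then there is a normal conditional expectation onto its fixed point algebra that preserves this state. This is the mean ergodic theorem of \cite{KN}.
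\item The range of a faithful normal conditional expectation on a type I von Neumann algebra is of type I \cite{Tom}.
\end{itemize}

\begin{lemma}\label{Lem:Atomic}
For every steady state $\varrho$, the support $P$ is the sum of countably many orthogonal minimal projections of $E_1$.
\end{lemma}
\begin{proof}
Let $\mathcal P:P\MM P\to E_1$ be the normal conditional expectation with $\varphi\circ\mathcal P=\varphi$. It is faithful, so $E_1$ is of type I. We show that its center is atomic.

Let $z$ be a central projection of $E_1$. For $y\in P\MM P$,
\[
\varphi(zy)=\varphi(z\mathcal P(y))=\varphi(\mathcal P(y)z)=\varphi(yz),
\]
so $z$ commutes with $\varrho$. Also $z\varrho\in V_1$ by Lemma \ref{Lem:Eigen}(b), so $\Tr(z_\omega\varrho_\omega)=\varphi(z)$ almost surely.

Suppose that $z$ dominates no minimal central projection. For every $N$ we can then write $z=z_1+\dots+z_N$, with orthogonal central projections satisfying $\varphi(z_k)\le1/N$. The preceding paragraph applies to each $z_k$ and gives
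\[
\|z_\omega\varrho_\omega\|_\infty=\max_k\|z_{k;\omega}\varrho_\omega\|_\infty\le1/N\quad\text{almost surely}.
\]
Hence $z\varrho=0$, and so $z=0$.

Thus $E_1$ is a direct sum of type I factors, and its unit is a sum of orthogonal minimal projections. There are countably many of them because $\varphi$ is faithful.
\end{proof}

\General*
\begin{proof}
\textit{Necessity.} If $\Phi$ has no steady state, then $\mult_\Phi=0$ by Lemma \ref{Lem:Abs} and $d=\infty$ by Lemma \ref{Lem:Cesaro}. We take $C=\emptyset$.

Otherwise, choose a sequence $(\varrho_k)_{k\geq1}$ of steady states that is dense, in $L^1$, among all steady states. Put $\varrho=\sum_k2^{-k}\varrho_k$, with support $P$. Every steady state lies in $PL^1P$, so by Lemma \ref{Lem:Abs} every $V_\alpha$ does too. Lemma \ref{Lem:Eigen}(c) gives $\mult_\Phi(\alpha)=\dim E_\alpha$.

Write $P=\sum_{i\in I}p_i$ as in Lemma \ref{Lem:Atomic}. The spaces $p_iE_\alpha p_j$ are linearly independent subspaces of $E_\alpha$, and each $a\in E_\alpha$ is determined by its blocks $p_iap_j$. Therefore
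\begin{equation}\label{Eqn:Blocks}
\mult_\Phi(\alpha)=\sum_{i,j\in I}\dim p_iE_\alpha p_j .
\end{equation}

By Lemma \ref{Lem:Eigen}(b), $p_i\varrho p_i/\varphi(p_i)$ is a steady state, and its support is $p_i$. By Lemma \ref{Lem:Eigen}(a), the associated compression of $\opLd$ is the restriction of $T$ to $p_i\MM p_i$. Its eigenspaces are the spaces $p_iE_\alpha p_i$, so this steady state is minimal. Proposition \ref{Prop:Key} yields an admissible group $\Lambda_i$ such that
\begin{equation}\label{Eqn:Corner}
\dim p_iE_\alpha p_i=1_{\Lambda_i}(\alpha),\qquad\rank p_{i;\omega}\ge\delta(\Lambda_i/\Lambda_\theta)\quad\text{almost surely}.
\end{equation}

Write $i\sim j$ if $p_iE_\alpha p_j\neq0$ for some $\alpha$. A nonzero $v\in p_iE_\alpha p_j$ satisfies $v^*v\in\C p_j$ and $vv^*\in\C p_i$. After scaling, it is a partial isometry from $p_j$ onto $p_i$. Taking adjoints and products shows that $\sim$ is an equivalence relation. Let $(I_c)_{c\in C}$ be its classes.

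Fix a class $I_c$, choose $o\in I_c$, and put $\Lambda_c=\Lambda_o$. For each $i\in I_c$ choose $\gamma_i\in\TT$ and $v_i\in E_{\gamma_i}$ with $v_i^*v_i=p_o$ and $v_iv_i^*=p_i$. For $i,j\in I_c$, the map $a\mapsto v_i^*av_j$ is a linear bijection
\[
p_iE_\alpha p_j\longrightarrow p_oE_{\overline{\gamma_i}\alpha\gamma_j}\,p_o .
\]
By \eqref{Eqn:Corner}, $\dim p_iE_\alpha p_j$ is $1$ if $\alpha\in\gamma_i\overline{\gamma_j}\Lambda_c$ and $0$ otherwise. So \eqref{Eqn:Blocks} is the required formula for $\mult_\Phi$. Almost surely, all $p_{i;\omega}$ with $i\in I_c$ have the same rank as $p_{o;\omega}$. Hence
\[
d\ge\sum_{i\in I}\rank p_{i;\omega}\ge\sum_{c\in C}|I_c|\,\delta(\Lambda_c/\Lambda_\theta).
\]

\textit{Sufficiency.} If $C=\emptyset$, then $d=\infty$. Let every $\phi_\omega$ be conjugation by the bilateral shift. The mean of a steady state would be a density operator commuting with the shift, which is impossible because the shift has no eigenvectors. So $\mult_\Phi=0$ by Lemma \ref{Lem:Abs}.

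Now let $C\ne\emptyset$, and put $d_c=\delta(\Lambda_c/\Lambda_\theta)$. By Theorem \ref{Thm:Finite} there is an irreducible process $(\phi^c_\omega)$ over $\theta$ in dimension $d_c$ with peripheral spectrum $\Lambda_c$. Its peripheral eigenvalues have multiplicity one by Theorem \ref{Thm:Structure}. The hypothesis on $d$ lets us write
\[
\HH=\HH_0\oplus\bigoplus_{c\in C}\ell^2(I_c)\otimes\C^{d_c},
\]
where $\HH_0$ may be zero. Let $Q_0$ and $Q_c$ be the projections onto the summands. Let $D_c=\diag(\gamma_i)_{i\in I_c}$, and fix a density operator $\sigma$ supported under one of the $Q_c$. Writing $\Ad D_c$ for $y\mapsto D_cyD_c^*$, define
\[
\phi_\omega(x)=\Tr(Q_0x)\,\sigma+\sum_{c\in C}(\Ad D_c\otimes\phi^c_\omega)(Q_cxQ_c).
\]
A solution of \eqref{Eqn:Eigen} takes values in the range of these channels, so it has the form $x=\sum_cQ_cxQ_c$. For such $x$, the equation splits into the equations
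\[
\gamma_i\overline{\gamma_j}\,\phi^c_{\theta(\omega)}(x_{ij;\omega})=\alpha\,x_{ij;\theta(\omega)}\qquad(i,j\in I_c)
\]
for its $\M_{d_c}$-valued entries. Each has a one-dimensional space of solutions if $\alpha\in\gamma_i\overline{\gamma_j}\Lambda_c$, and only the zero solution otherwise. Hence $\mult_\Phi=\nu$.
\end{proof}

\section{Final remarks}\label{Sec:Final}

\subsection{Strong irreducibility}

A disordered process can retain information that none of its own peripheral eigenvalues detects, as the Haar unitary example of \cite[\S4]{ES26} shows. Two copies driven by the same disorder always detect it.

\TensorSquare*
\begin{proof}
Assume $d\geq2$, since $d=1$ is trivial. If $\varrho$ is a steady state of $\Phi$, then $\varrho\otimes\varrho$ is a steady state of $\Phi\otimes\Phi$. Let $\opL_2$ denote the operator $\opL$ of $\Phi\otimes\Phi$.

Suppose that \eqref{Eqn:Memory} holds and that $\opL_2(X)=X$. Then $\Tr X$ is almost surely constant, so $Y=X-(\Tr X)\,\varrho\otimes\varrho$ is fixed and traceless. Put $R_t(x)=\Tr(x)\varrho_{\theta^t(\omega)}$. By \eqref{Eqn:Memory}, $\phi^{(t)}_\omega-R_t\to0$, and hence $\phi^{(t)}_\omega\otimes\phi^{(t)}_\omega-R_t\otimes R_t\to0$. Since $(R_t\otimes R_t)(Y_\omega)=0$, we get $Y_{\theta^t(\omega)}\to0$. But $\|Y_\omega\|_1$ is almost surely constant, so $Y=0$. Thus $\mult_{\Phi\otimes\Phi}(1)=1$.

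Conversely, suppose that $\mult_{\Phi\otimes\Phi}(1)=1$, and let $\varrho$ be a steady state given by Lemma \ref{Lem:Cesaro}. Let $(y_i)$ be a Hilbert-Schmidt orthonormal basis of the traceless matrices, consisting of self-adjoint elements, and put $X=\sum_iy_i\otimes y_i$. By Lemma \ref{Lem:Cesaro}, a subsequence of the averages $N^{-1}\sum_{t=1}^N\opL_2^t(X)$ converges weakly to a traceless multiple of $\varrho\otimes\varrho$, that is, to $0$.

Let $F$ be the flip on $\C^d\otimes\C^d$, so that $\Tr((y\otimes y)F)=\Tr(y^2)$. Since $\theta$ preserves $\mu$,
\[
\pair{\opL_2^t(X)}{F}=\EE\sum_i\|\phi^{(t)}(y_i)\|_{\mathrm{HS}}^2 .
\]
The infimum over $t$ of these nonnegative numbers is therefore $0$.

Let $\kappa_t(\omega)\le1$ be the norm of $\phi^{(t)}_\omega$ on the traceless matrices with the trace norm. Then $\kappa_t^2\le d\sum_i\|\phi^{(t)}(y_i)\|^2_{\mathrm{HS}}$, so $\EE\log\kappa_t\in[-\infty,0)$ for some $t$. We finish as in \cite{Pa}. Since $\kappa_{s+t}\le(\kappa_s\circ\theta^t)\,\kappa_t$, Kingman's subadditive ergodic theorem gives
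\[
\lim_{t\to\infty}\frac1t\log\kappa_t=\inf_t\frac1t\,\EE\log\kappa_t<0\quad\text{almost surely}.
\]
Finally, $\|\phi^{(t)}_\omega(\rho)-\varrho_{\theta^t(\omega)}\|_1=\|\phi^{(t)}_\omega(\rho-\varrho_\omega)\|_1\le2\kappa_t(\omega)$. This proves \eqref{Eqn:Memory} with an exponential rate.

If $\Phi$ is irreducible, then $\varrho\otimes\varrho$ is faithful. By Lemmas \ref{Lem:Eigen}(c) and \ref{Lem:Irred}, the condition $\mult_{\Phi\otimes\Phi}(1)=1$ is then equivalent to irreducibility of $\Phi\otimes\Phi$.
\end{proof}

\subsection{Schwarz maps}

Evans and H{\o}egh-Krohn worked with Schwarz maps, a class larger than the completely positive one. Our proofs of necessity use complete positivity only through the Schwarz inequality for $\phi_\omega^\dagger$. This includes Lemma \ref{Lem:Eigen}(a): the multiplicativity used there follows from the Cauchy-Schwarz inequality for the forms $\psi(T(a^*y)-T(a)^*T(y))$, where $\psi$ is a state. All the processes we construct are completely positive. Theorems \ref{Thm:Finite}--\ref{Thm:General} therefore hold unchanged for positive trace preserving maps whose duals satisfy the Schwarz inequality. We make no claim about maps that are only positive, or about eigenvalues of modulus less than one.

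\begin{thebibliography}{99}

\bibitem{AHK78} S. Albeverio and R. H{\o}egh-Krohn, \textit{Frobenius theory for positive maps of von Neumann algebras}, Comm. Math. Phys. \textbf{64} (1978), 83--94.

\bibitem{AHK80} S. Albeverio and R. H{\o}egh-Krohn, \textit{Ergodic actions by compact groups on $C^*$-algebras}, Math. Z. \textbf{174} (1980), 1--17.

\bibitem{CJ} R. Carbone and A. Jen\v{c}ov\'a, \textit{On period, cycles and fixed points of a quantum channel}, Ann. Henri Poincar\'e \textbf{21} (2020), 155--188.

\bibitem{Choi} M.-D. Choi, \textit{A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. \textbf{18} (1974), 565--574.

\bibitem{Ek} O. Ekblad, \textit{A multiplicative ergodic theorem for bistochastic ergodic quantum processes with applications to entanglement}, arXiv:2502.14997.

\bibitem{ES24} O. Ekblad and J. Schenker, \textit{Reducibility theory and ergodic theorems for ergodic quantum processes}, arXiv:2406.10982.

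\bibitem{ES26} O. Ekblad and J. Schenker, \textit{Periodicity in ergodic quantum processes}, arXiv:2604.09422.

\bibitem{EHK} D. E. Evans and R. H{\o}egh-Krohn, \textit{Spectral properties of positive maps on $C^*$-algebras}, J. London Math. Soc. (2) \textbf{17} (1978), 345--355.

\bibitem{Frucht} R. Frucht, \textit{\"Uber die Darstellung endlicher Abelscher Gruppen durch Kollineationen}, J. Reine Angew. Math. \textbf{166} (1932), 16--29.

\bibitem{Fu} H. Furstenberg, \textit{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{Groh81} U. Groh, \textit{The peripheral point spectrum of Schwarz operators on $C^*$-algebras}, Math. Z. \textbf{176} (1981), 311--318.

\bibitem{Groh84} U. Groh, \textit{Uniform ergodic theorems for identity preserving Schwarz maps on $W^*$-algebras}, J. Operator Theory \textbf{11} (1984), 395--404.

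\bibitem{Kechris} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KN} B. K\"ummerer and R. Nagel, \textit{Mean ergodic semigroups on $W^*$-algebras}, Acta Sci. Math. (Szeged) \textbf{41} (1979), 151--159.

\bibitem{MS} R. Movassagh and J. Schenker, \textit{An ergodic theorem for quantum processes with applications to matrix product states}, Comm. Math. Phys. \textbf{395} (2022), 1175--1196.

\bibitem{OPT} D. Olesen, G. K. Pedersen and M. Takesaki, \textit{Ergodic actions of compact abelian groups}, J. Operator Theory \textbf{3} (1980), 237--269.

\bibitem{Pa} L. Pathirana, \textit{Asymptotic replacement for quantum channel products with applications to inhomogeneous matrix product states}, arXiv:2605.00157.

\bibitem{St} E. St{\o}rmer, \textit{Spectra of ergodic transformations}, J. Funct. Anal. \textbf{15} (1974), 202--215.

\bibitem{Tak} M. Takesaki, \textit{Theory of Operator Algebras I}, Springer, 1979.

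\bibitem{Tom} J. Tomiyama, \textit{On the projection of norm one in $W^*$-algebras, III}, T\^ohoku Math. J. (2) \textbf{11} (1959), 125--129.

\bibitem{WPG} M. M. Wolf and D. P\'erez-Garc\'ia, \textit{The inverse eigenvalue problem for quantum channels}, arXiv:1005.4545.

\bibitem{Zi} R. J. Zimmer, \textit{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. \textbf{20} (1976), 555--588.

\end{thebibliography}

\end{document}
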